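# A short proof of the structure theorem for groupspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szegedy proved that a $k$-step groupspace is an iterated principal bundle whose structure groups, apart from the first, are abelian. We give a short proof from the axioms. The structure group is defined directly, as the set of self-maps that preserve $(k+1)$-cubes when applied along an edge of a fixed direction. One replacement lemma, used at a vertex and then at an edge, gives both the tower of factors and the principal actions. The $k+1$ directions give $k+1$ commuting groups, and three such groups force commutativity.

## 1. The theorem and its background

### Definitions

Let $Q_n=\{0,1\}^n$, ordered coordinatewise, with top vertex $\mathbf 1$. Put $|v|=\sum_i v_i$. A map $\phi:Q_m\to Q_n$ is *ordered* if each coordinate of $\phi(v)$ is $0$, $1$, $v_j$ or $1-v_j$, and the indices $j$ that occur are non-decreasing from left to right.

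A *groupspace* [7] is a nonempty set $X$ with, for each $n\ge0$, a set of maps $Q_n\to X$ called *$n$-cubes*, subject to three axioms.

* **(G1)** If $c$ is a cube and $\phi$ is ordered, then $c\circ\phi$ is a cube.
* **(G2)** Every map $Q_1\to X$ is a cube.
* **(G3)** Every *corner* extends to a cube. A corner is a map $Q_n\setminus\{\mathbf 1\}\to X$ that is a cube on each facet $v_i=0$.

The groupspace is *$k$-step* if this extension is unique for $n=k+1$. A *morphism* is a map that sends cubes to cubes. If (G1) also holds for permutations of the coordinates, then $X$ is a *nilspace*.

For a group $G$, let $\mathcal D_1(G)$ be $G$ with the cubes $v\mapsto a_0a_1^{v_1}\cdots a_n^{v_n}$, where $a_i\in G$. For an abelian group $A$ and $k\geq2$, let $\mathcal D_k(A)$ be $A$ with, as cubes, the maps whose alternating sum over every $(k+1)$-dimensional face is zero.

Write $x\sim_k y$ if two $(k+1)$-cubes agree off $\mathbf 1$ and take the values $x$ and $y$ at $\mathbf 1$.

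**Theorem (Szegedy [7]).** *Let $X$ be a groupspace.*

**(a)** *For each $k\ge0$, the relation $\sim_k$ is an equivalence relation. The quotient $X_k=X/{\sim_k}$, whose cubes are the images of the cubes of $X$, is a $k$-step groupspace. Every morphism from $X$ to a $k$-step groupspace factors through $X_k$. Moreover, $X_0$ is a point, $(X_k)_{k-1}=X_{k-1}$ for $k\geq1$, and $X_k=X$ if $X$ is $k$-step.*

**(b)** *For each $k\ge1$, a canonical group $G_k$ of automorphisms acts freely on $X_k$. Its orbits are the fibres of $X_k\to X_{k-1}$.*

**(c)** *The group $G_k$ is abelian for $k\ge2$. For each $k\ge1$, every fibre of $X_k\to X_{k-1}$, with the cubes of $X_k$ that lie in it, is isomorphic to $\mathcal D_k(G_k)$.*

Thus a $k$-step groupspace is a tower of principal bundles $X=X_k\to\cdots\to X_0$. The theorem includes the two classification theorems of [7]: a $1$-step groupspace is $\mathcal D_1(G_1)$, and a $k$-step groupspace in which every map $Q_k\to X$ is a cube is $\mathcal D_k(G_k)$. In both cases there is only one fibre.

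### Previous proofs

The only proof for groupspaces that I know is Szegedy's [7, §§8–9, 11–15], which runs through more than thirty numbered statements. It obtains the factors from the three-cube construction. It then composes equivalence classes of cubes in a fibre, verifies the group and interchange laws, and applies the Eckmann–Hilton theorem. Finally it compares the groups of different fibres and assembles an action. The group for $k=1$ has a separate construction.

For nilspaces, the result is the *weak structure theorem* of Antolín Camarena and Szegedy [1, §2.6], who built on work of Host and Kra [5]. Further proofs are due to Candela [3, Theorem 3.2.19], Gutman, Manners and Varjú [4, §§6–7], and Bihlmaier and Ruoff [2, Theorem 3.4.1]. These also build a group out of points, pairs or cubes and then make it act. They assume symmetry under coordinate permutations. Their action can be applied along edges of every direction, and Section 6 shows that such an action need not exist for groupspaces.

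### What is new

The contribution is the proof, which makes three simplifications.

1. A single locality lemma, valid for any face, drives both (a) and (b). Three-cubes are not needed.
2. The group $G_k$ is defined as a set of maps of the whole space, in the same way for all $k\ge1$, and its product is composition. So there is no operation on equivalence classes to justify, no associativity to check, no comparison of fibres and no action to assemble.
3. Commutativity, and the edge moves that identify the fibres, follow from two one-line computations with commuting permutations.

Several ingredients are known. Lemmas 1 and 2 and the passage to the quotient in Section 3 are standard [1, 4, 7]. The vertex case of Lemma 3 is the *universal replacement property* of [4], and it has a relative in commutator theory [6]. The configuration in (5) below, and the idea of treating an edge as a single point, come from the nilspace proofs [1, 3, 4]. Maps acting on faces, and their commutators, are familiar from the *translation groups* of nilspaces ([1, 5] and [3, §3.2.4]). Here we take such maps as the starting point, one direction at a time.

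No result from these sources is used without proof.

## 2. Three lemmas

A *face* of $Q_n$ is obtained by fixing some coordinates. We identify it with some $Q_m$ by listing its free coordinates in increasing order. By (G1), cubes remain cubes when we restrict to a face, reflect a coordinate or insert a dummy coordinate. By (G2), every map that depends on at most one coordinate is therefore a cube.

For $a,b:Q_{n-1}\to X$, let $[a,b]_i:Q_n\to X$ be the map equal to $a$ on $v_i=0$ and to $b$ on $v_i=1$. A *down-set* is a set $S\subseteq Q_n$ such that $u\le v\in S$ implies $u\in S$.

**Lemma 1 (extension).** *Let $S\subseteq Q_n$ be a down-set. If $f:S\to X$ is a cube on every face contained in $S$, then $f$ extends to an $n$-cube.*

*Proof.* Take a minimal $v\notin S$. By (G3), we can choose $f(v)$ so that $f$ is a cube on the face $\{u:u\le v\}$. This face contains every face in $S\cup\{v\}$ that passes through $v$. So the hypothesis holds for the down-set $S\cup\{v\}$, and we repeat. ∎

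**Lemma 2 (gluing).** *If $[a,b]_i$ and $[a,c]_i$ are $n$-cubes, then so is $[b,c]_i$.*

*Proof.* In $Q_{n+1}$, place $a,b,c$ on the faces $(v_i,v_{i+1})=(0,0),(1,0),(0,1)$ respectively. Every face in this down-set lies in $v_{i+1}=0$ or in $v_i=0$, where we have the two given cubes. Extend by Lemma 1, and make the ordered substitution $(v_i,v_{i+1})=(1-t,t)$. ∎

For a face $F$ and a map $u:F\to X$, write $c\triangleleft u$ for $c$ with its values on $F$ overwritten by $u$.

**Lemma 3 (locality).** *If two $n$-cubes $c,d$ agree on $F$, then $c\triangleleft u$ is a cube if and only if $d\triangleleft u$ is a cube.*

*Proof.* After reflections, $F=\{v:v_i=1\text{ for all }i\in I\}$. Take $i\in I$ and write $c=[a,b]_i$. The cube $c'=[b,b]_i$ agrees with $c$ on $F$, and
$$c\triangleleft u=[a,b']_i,\qquad c'\triangleleft u=[b,b']_i$$
with the same $b'$. Since $[a,b]_i$ and $[b,a]_i$ are cubes, gluing shows that either displayed map is a cube exactly when the other is. So we may replace $c$ by $c'$. Doing this for each $i\in I$ in turn leaves a cube determined by $c|_F$. Starting from $d$ leads to the same cube. ∎

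## 3. Locality at a vertex: proof of (a)

Let $\langle x,y\rangle_n:Q_n\to X$ equal $y$ at $\mathbf 1$ and $x$ elsewhere.

Suppose $x\sim_k y$. By Lemma 3 with $F=\{\mathbf 1\}$, and by reflections, *we may change a value $x$ to $y$ at any vertex of any $(k+1)$-cube and still have a cube.* Applying this to a constant cube gives
$$x\sim_k y\iff \langle x,y\rangle_{k+1}\text{ is a cube}.\tag{1}$$
If also $y\sim_k z$, we may change the top value of $\langle x,y\rangle_{k+1}$ to $z$. So $\sim_k$ is transitive. It is reflexive and symmetric by definition.

Let $\pi:X\to X_k$ be the quotient map. Changing values one vertex at a time, after inserting dummy coordinates if necessary, shows that
$$\text{for }n\le k+1,\text{ a map }c:Q_n\to X\text{ is a cube}\iff\pi\circ c\text{ is a cube}.\tag{2}$$

The quotient inherits (G1) and (G2). If two of its $(k+1)$-cubes agree off $\mathbf 1$, lift them to maps that agree off $\mathbf 1$. The lifts are cubes by (2), so their top values are equivalent. Hence completion in $X_k$ is unique in dimension $k+1$.

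For the existence of completions we prove slightly more.

**Claim.** *Let $S\subseteq Q_n$ be a down-set. If $f:S\to X_k$ is a cube on every face of dimension at most $k+1$ contained in $S$, then $f$ extends to a cube of $X_k$.*

Lift $f$ arbitrarily on $\{v\in S:|v|\le k\}$. By (2) and Lemma 1, the lift extends to a cube $c$ of $X$. Every $v\in S$ with $|v|>k$ is the top of a $(k+1)$-dimensional face in $S$. Uniqueness and induction on $|v|$ therefore give $\pi\circ c=f$ on $S$. This proves the claim.

Taking $S=Q_n\setminus\{\mathbf 1\}$ gives (G3), so $X_k$ is a $k$-step groupspace.

By the definition of $\sim_k$, a morphism to a $k$-step groupspace is constant on $\sim_k$-classes, so it factors through $X_k$. In particular, $X_k=X$ if $X$ is $k$-step. By (G2), $X_0$ is a point. Finally, (1) and (2) give $x\sim_{k-1}y\iff\pi(x)\sim_{k-1}\pi(y)$, so $(X_k)_{k-1}=X_{k-1}$. ∎

The case $S=Q_n$ of the claim, and the induction in its proof, also give the following fact.

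> **(3)** In a $k$-step groupspace, a map on $Q_n$ is a cube if and only if it is a cube on all faces of dimension at most $k+1$. A cube is determined by its values at the vertices with $|v|\le k$.

## 4. Locality at an edge: proof of (b)

By (a), we may assume from now on that $X$ is $k$-step, with $k\geq1$. The *fibres* are the $\sim_{k-1}$-classes. Abbreviate $\langle x,y\rangle_k$ to $\langle x,y\rangle$. By (1), this is a cube exactly when $x$ and $y$ lie in the same fibre.

We write maps $g:X\to X$ on the right, so $xgh$ means $(xg)h$. An *$i$-edge* of $Q_{k+1}$ is a face whose only free coordinate is $v_i$. Let $e_i$ be the $i$-edge through $\mathbf 1$. To *apply $g$ along an edge* is to apply it to the two values on that edge, leaving the other values alone. For $1\le i\le k+1$, define
$$T_i=\{g:X\to X\ :\ \text{applying }g\text{ along any }i\text{-edge of any }(k+1)\text{-cube gives a cube}\}.\tag{4}$$
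This set contains the identity and is closed under composition.

By reflections, it suffices to test the edge $e_i$ in (4). A cube with values $z,z'$ on $e_i$ agrees there with the cube $[\langle z,z\rangle,\langle z',z'\rangle]_i$. By Lemma 3, it suffices to test these cubes. Thus
$$g\in T_i\iff[\langle z,zg\rangle,\langle z',z'g\rangle]_i\text{ is a cube for all }z,z'\in X.\tag{5}$$

**Lemma 4.** *Each $T_i$ is a group that acts freely on $X$, and its orbits are the fibres.*

*Proof.* If $g\in T_i$, then $\langle z,zg\rangle$ is a cube by (5). So $g$ maps each fibre into itself.

Let $x,y$ lie in one fibre. We show that exactly one $g\in T_i$ has $xg=y$. For each $z\in X$, there is exactly one $w$ for which
$$[\langle x,y\rangle,\langle z,w\rangle]_i$$
is a cube. Indeed, deleting $w$ leaves a corner: on $v_i=0$ it is the cube $\langle x,y\rangle$, and on each other facet $v_j=0$ it depends only on $v_i$.

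By (5), the only candidate for $g$ is the map $z\mapsto w$. This map sends $x$ to $y$, since $[\langle x,y\rangle,\langle x,y\rangle]_i$ is a cube. It satisfies (5), by gluing the cubes for $z$ and $z'$ along their common facet $\langle x,y\rangle$. This proves existence and uniqueness.

In particular, only the identity of $T_i$ has a fixed point. Given $g\in T_i$ and $x\in X$, choose $h\in T_i$ with $xgh=x$. Then $gh$ fixes $x$ and $hg$ fixes $xg$, so $h$ is the inverse of $g$. ∎

Set $G_k=T_1$. Since the $1$-edges partition $Q_{k+1}$, every element of $G_k$ maps $(k+1)$-cubes to cubes. The same follows for smaller cubes by inserting dummy coordinates, and for larger cubes by (3). So $G_k$ acts by automorphisms, and (b) is proved. ∎

## 5. Commuting directions: proof of (c)

**Lemma 5.** *If $i\ne j$, then every $g\in T_i$ commutes with every $h\in T_j$.*

*Proof.* Start with the constant $(k+1)$-cube $x$. Apply $g$ along $e_i$ and $h$ along $e_j$, in either order. These edges meet only at $\mathbf 1$, so the two resulting cubes agree off $\mathbf 1$. Since $X$ is $k$-step, $xgh=xhg$. ∎

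### The case $k\ge2$

Now there are at least three directions. Fix a fibre $Y$ and a point $x\in Y$.

Let $g\in T_1$ and $j\ne1$, and take $h\in T_j$ with $xh=xg$. Choose a third direction $l\notin\{1,j\}$. Every point of $Y$ is $xt$ for some $t\in T_l$, and
$$xth=xht=xgt=xtg.$$
Hence $h$ and $g$ agree on all of $Y$. For any $g'\in T_1$ it follows that
$$xg'g=xg'h=xhg'=xgg'.$$
The action is free, so $G_k=T_1$ is abelian.

Write $A=G_k$ additively, and identify $A$ with $Y$ by $a\mapsto xa$. We have just seen that, on $Y$, each translation agrees with an element of every $T_j$. So for $c:Q_{k+1}\to A$, adding the same element at both ends of *any* edge does not affect whether $c$ is a cube. This move also preserves
$$\sigma(c)=\sum_v(-1)^{|v|}c(v).$$

Take the vertices $v\ne\mathbf 1$ in order of increasing $|v|$. At each one, subtract its current value from both ends of an edge going up from it. This turns $c$ into $\langle0,\pm\sigma(c)\rangle_{k+1}$. By unique completion, that map is a cube exactly when $\sigma(c)=0$.

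Every map $Q_n\to Y$ with $n\le k$ is a cube, by (2) applied to $X\to X_{k-1}$. Now (3) gives $Y\cong\mathcal D_k(A)$.

### The case $k=1$

There is one fibre. Choose $x\in X$ and identify $G=G_1$ with $X$ by $g\mapsto xg$, so that the action is right multiplication. By (5), a map $c:Q_2\to G$ is a cube whenever some $g$ satisfies $c(s,1)=c(s,0)g$ for both $s=0,1$.

On any two-dimensional face, the map $v\mapsto a_0a_1^{v_1}\cdots a_n^{v_n}$ has the form $(s,t)\mapsto p\,a_i^s\,q\,a_j^t\,r$. This satisfies the condition with $g=r^{-1}a_jr$. So all these maps are cubes, by (3). They take arbitrary prescribed values on $\{|v|\le1\}$, so by (3) there are no other cubes. Hence $X\cong\mathcal D_1(G)$.

This completes the proof of the theorem. ∎

## 6. Complements

Nothing in this section is needed for the proof.

**Comparison with Szegedy's action.** In [7, §15], for $k\geq2$, a group element is a class of $k$-cubes under the relation "$[c,c']_1$ is a cube". It sends $x$ to $y$ when the reflection of $\langle x,y\rangle$ in all coordinates lies in that class. By (5), the resulting permutations are exactly the elements of $T_1$.

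**The converse for $k=1$.** For every group $G$, the structure $\mathcal D_1(G)$ is a $1$-step groupspace. Composing a cube with an ordered map from $Q_m$, $m\geq1$, gives a product $p_1(v_1)\cdots p_m(v_m)$. Write $p_j(t)=b_jc_j^t$ and move each $b_j$ to the left using $c^tb=b(b^{-1}cb)^t$. This proves (G1). The values of a cube on $\{|v|\le1\}$ are arbitrary and determine it, which gives (G2). For $n\geq2$, the unique cube that matches a corner at these vertices matches it on each facet $v_i=0$. This gives (G3) and uniqueness.

**The direction matters.** In a nilspace, permuting coordinates shows that all the $T_i$ coincide, so Lemma 5 makes $G_1$ abelian too. In a groupspace with $k\geq2$, the $T_i$ induce the same permutation group on each fibre, but they can differ globally.

**Proposition.** *There is a $2$-step groupspace with six points in which $T_1$ and $T_2$ have order $3$ and trivial intersection.*

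*Proof.* Let $X=\{\pm1\}\times\mathbb Z/3$. For a cube $b(v)=\epsilon_0\epsilon_1^{v_1}\cdots\epsilon_n^{v_n}$ of $\mathcal D_1(\{\pm1\})$, put $\chi_i(v)=\prod_{1\le l<i}\epsilon_l^{v_l}$. Let $M(b)$ be the $\mathbb Z/3$-span of the constants and the functions
$$\chi_i(v)\,p(v_i)\,q(v_j),\qquad i\le j,\quad p,q:\{0,1\}\to\mathbb Z/3.$$
The cubes of $X$ are the pairs $(b,f)$ with $f\in M(b)$.

Let $\phi:Q_m\to Q_n$ be ordered, with $m\geq1$. Choose a non-decreasing $\gamma$ such that $\phi(w)_i$ is a function of $w_{\gamma(i)}$. Then $\chi_i\circ\phi$ is the function $\chi_{\gamma(i)}$ belonging to $b\circ\phi$, multiplied by a function of $w_{\gamma(i)}$. So generators pull back to generators, which proves (G1). The case $m=0$ is trivial.

The telescoping identity $\chi_i=1+\sum_{1\le l<i}(\epsilon_l-1)\chi_lv_l$ shows that the span of
$$1,\qquad v_j,\qquad \chi_iv_iv_j\quad(i<j)$$
contains $\chi_iv_j$ for all $i\le j$, and hence contains each $\chi_i$. This span is therefore $M(b)$. On the vertices with $|v|\le2$, the values of the listed functions form a triangular matrix with unit diagonal. So an element of $M(b)$ can be prescribed freely at those vertices and is determined by them.

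This gives (G2). To complete a corner $(b,f)$, first complete $b$. Then choose an element of $M(b)$ that matches $f$ at the vertices $v\neq\mathbf 1$ with $|v|\le2$. It matches $f$ on every facet $v_i=0$, and it is unique when $n=3$. So $X$ is a $2$-step groupspace. Its fibres are the two sets $\{s\}\times\mathbb Z/3$.

For $n=3$, the basis of $M(b)$ is $1,v_1,v_2,v_3,v_1v_2,v_1v_3,\epsilon_1^{v_1}v_2v_3$. The configuration
$$[\langle(1,0),(1,a)\rangle,\ \langle(s,t),(s,t+a')\rangle]_i$$
has $b=s^{v_i}$ and $f=tv_i+\big(a+(a'-a)v_i\big)\prod_{j\ne i}v_j$. For $i=1$ it is a cube exactly when $a'=sa$, and for $i=2$ exactly when $a'=a$. By the proof of Lemma 4, $T_1$ consists of the maps $(s,t)\mapsto(s,t+sa)$, and $T_2$ of the maps $(s,t)\mapsto(s,t+a)$. Only the identity is of both forms. ∎
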